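\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sg}{\Sigma}
\newcommand{\ov}{\overline}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ddescription}[theorem]{Description}
\numberwithin{equation}{section}
\title{Constant mean curvature disks bounded by a small circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a disk embedded in $\R^3$ with constant mean curvature $H>0$ and bounded by a circle of radius $r$ is a spherical cap whenever $Hr$ is smaller than a universal constant.
\end{abstract}

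\section{Introduction.}

In this paper an {\em $H$-surface} is a compact connected surface, smoothly embedded in $\R^3$ up to and including its boundary, with constant mean curvature $H>0$. If it is a disk, it is an {\em $H$-disk}.

A circle of radius $r<1/H$ bounds a small and a large spherical cap of mean curvature $H$, together with their mirror images. The spherical cap problem asks what else it bounds. Kapouleas~\cite{ka} found immersed examples of higher genus. Two classical conjectures assert that the caps are the only examples among immersed disks and among embedded surfaces; see~\cite{bsmr,lo}. Embedded disks are the case common to both, and our main result settles this case for small circles.

\begin{theorem}\label{main}
There exists $\varepsilon>0$ such that every $H$-disk bounded by a circle of radius $r\le\varepsilon/H$ is a spherical cap.
\end{theorem}

\begin{corollary}\label{large}
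There exists $a>0$ such that every $H$-disk of area at least $ar^2$ bounded by a circle of radius $r$ is a spherical cap.
\end{corollary}

Theorem~\ref{main} assumes nothing about the position, area or stability of the disk. Apart from the extremal case $Hr=1$~\cite{bs}, the earlier uniqueness theorems known to us all need such an assumption. They require that the surface lie in a ball of radius $1/H$~\cite{ba}, avoid the exterior of the circle in its plane~\cite{ko}, be transverse to that plane along the circle~\cite{bsmr}, have area at most that of the large cap~\cite{lm}, or be stable~\cite{alp}. Ros and Rosenberg~\cite{rr1} studied small convex boundaries, for surfaces in a half-space. We do not solve the problem for all radii: our $\varepsilon$ is not effective, and we do not prove uniqueness when $\varepsilon<Hr<1$.

The first step of the proof holds for every radius and every genus.

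\begin{theorem}\label{barrier}
Let $\Sg$ be an $H$-surface bounded by a circle of radius $r<1/H$. Let $K$ be the small cap of mean curvature $H$ that induces the same orientation on the circle as $\Sg$, both surfaces being oriented by their mean curvature vectors. Then either $\Sg=K$, or $\Sg$ and $K$ meet only along the circle.
\end{theorem}

Our approach follows the one that Meeks and Tinaglia~\cite{mt} used to estimate the curvature of $H$-disks, and it relies on their estimates. They place a stable surface on the mean convex side of the disk, identify blow-up limits by their zero flux, extend graphical sheets from one scale to another, and observe that oppositely oriented sheets cannot collapse onto each other. We carry out these steps in the presence of a boundary. The stable surface turns out to be the small cap, which gives Theorem~\ref{barrier}. As the circle shrinks, the disks converge to at most two spheres. A blow-up analysis at the circle, using the vanishing of torque as well as flux, excludes two spheres. A count of nodal domains finishes the proof.

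Several other ideas are borrowed. Stable constant mean curvature barriers appear in~\cite{rr2}, and the convergence to spheres has a precedent in~\cite{rr1}. Counting nodal domains by means of the flux formula is the method of~\cite{alp}. Lemma~\ref{flat} adapts a classical argument of Rad\'o.

\section{The small cap as a barrier.}

We scale so that $H=1$ and use the following notation.
\begin{itemize}
\item $\B(y,\rho)$ is the open ball of center $y$ and radius $\rho$, and $\B(\rho)=\B(0,\rho)$. Points are written $x=(x',x_3)$.
\item $C$ is the circle $\{|x'|=r,\ x_3=0\}$, with angular parameter $s$ and outward radial vector $e_r$.
\item $\Sg$ is a $1$-surface bounded by $C$, oriented by its mean curvature vector $N$, so that $\Delta x=2N$. Its second fundamental form is $A$, and $\eta$ denotes an inward unit conormal.
\item After a reflection, $\Sg$ induces the same orientation on $C$ as the flat disk oriented by $-e_3$. The {\em boundary angle} $\theta(s)$ is then defined by
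\[
\eta=-\cos\theta\,e_r+\sin\theta\,e_3,\qquad N=-\sin\theta\,e_r-\cos\theta\,e_3 .
\]
\item For $r<1$, $B_\pm$ is the open unit ball centered at $o_\pm=\pm\sqrt{1-r^2}\,e_3$. The {\em small cap} $K$ and the {\em large cap} $L$ are the parts of $\partial B_-$ and $\partial B_+$ in $\{x_3\ge0\}$. Their boundary angles are $\theta_1=\arcsin r$ and $\theta_2=\pi-\theta_1$. They enclose the region $\Lambda=B_+\setminus\ov B_-$.
\end{itemize}

We will use two identities. The first is the flux formula~\cite{kks}: for a compact domain $\Omega\subset\Sg$ and a Killing field $Y$,
\begin{equation}\label{flux}
\int_{\partial\Omega}\langle Y,\eta\rangle=-2\int_\Omega\langle Y,N\rangle ,
\end{equation}
and the right side can be computed on any surface with the same oriented boundary as $\Omega$. For the second, fix $o\in\R^3$ and put $f=|x-o|^2-1$ and $p=-\langle x-o,N\rangle$. On any surface of mean curvature $1$,
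\begin{equation}\label{sph}
\Delta f=4(1-p),\qquad p^2=1+f-\tfrac14|\nabla f|^2 .
\end{equation}

\begin{lemma}\label{four}
We have $r\le1$. If $\Sg$ is not a spherical cap, then $r<1$ and $\sin\theta-r$ changes sign at least four times on $C$.
\end{lemma}

\begin{proof}
Apply \eqref{flux} to $\Omega=\Sg$ with $Y=e_3$, $e_1\times x$ and $e_2\times x$. This shows that $\sin\theta-r$ is orthogonal to $1$, $\cos s$ and $\sin s$. Hence $r\le 1$, and the function either changes sign at least four times or vanishes identically, as it must when $r=1$. If it vanishes, then $\Sg$ has the same Cauchy data as a cap, and equals that cap by unique continuation.
\end{proof}

From now on $r<1$.

\subsection{Finding a stable surface on the mean convex side.}

We write $[\Sg]$ for the current defined by $\Sg$, and orient the boundary of a set by its outward normal. Call a compactly supported integral current $T$ {\em admissible} if $\partial T=\partial[\Sg]$ and $\spt T\setminus C$ is a smooth embedded surface of mean curvature $1$, on which $T$ is oriented by the mean curvature vector.

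\begin{lemma}\label{slide}
If $T$ is admissible and $\spt T\subset\ov B_-$, then $K\subset\spt T$.
\end{lemma}

\begin{proof}
Write $T-[L]=\partial h$, where $h$ is an integer-valued function with compact support. It is locally constant off $\spt T\cup L$, it decreases as one crosses $T$ in the direction of the mean curvature vector, and it equals $1$ on $\Lambda$.

Suppose that $h>0$ somewhere in $B_-$. For $t>0$ the closed balls $\ov B_--te_3$ are disjoint from $L$. Take the largest $t$ for which this ball meets the closure of $\{h>0\}$. A point of contact lies on $\spt T\setminus C$, and the mean curvature vector there points into the ball. By the strong maximum principle $\spt T$ contains the whole sphere $\partial B_--te_3$, contrary to $\spt T\subset \ov B_-$. So $h\le0$ on $B_-$, and $h$ jumps across $K$.
\end{proof}

\begin{lemma}\label{stable}
There is an admissible $T$ such that every component of $\spt T\setminus C$ is stable, and is either equal to $\Sg\setminus C$ or disjoint from $\Sg$.
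\end{lemma}

Here stable means that $\int|A|^2\phi^2\le\int|\nabla\phi|^2$ for all compactly supported $\phi$.

\begin{proof}
Among sets $E$ of finite perimeter in a large ball, minimize
\[
F(E)=\mathbf M([\Sg]+\partial[E])+2|E|,
\]
where $\mathbf M$ is mass. Let $T=[\Sg]+\partial[E]$ for a minimizer $E$. Cutting off the part of $E$ outside a smaller ball containing $\Sg$ would decrease $F$, so the large ball is not an active constraint.

Away from $\Sg$, the set $E$ locally minimizes $J(E)=\operatorname{Per}(E)+2|E|$. In $\R^3$ such a set has smooth boundary, whose mean curvature vector is the outward unit normal~\cite{ma}.

Next take a small ball centered at an interior point of $\Sg$, and let $O$ be the half of it out of which $N$ points. In this ball $T=\partial(1_O+1_E)$. By the coarea formula, $F$ equals $J(O\cup E)+J(O\cap E)$ up to a constant. So $O\cup E$ minimizes $J$ among sets containing $O$, and $O\cap E$ minimizes it among sets contained in $O$. The set $O$ itself minimizes $J$, because translates of $\Sg$ foliate the ball. Since
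\[
J(E'\cup O)+J(E'\cap O)\le J(E')+J(O)
\]
for every $E'$, both $O\cup E$ and $O\cap E$ minimize $J$ without constraint. Their boundaries are therefore smooth. By the strong maximum principle, each of their components is contained in $\Sg$ or disjoint from it. Thus $T$ is admissible and the stated alternative holds.

A component disjoint from $\Sg$ can be varied in both directions, so it is stable. Suppose $\Sg\setminus C$ is a component. Either it can be moved in the direction $N$ by enlarging $E$, or $E$ lies on both of its sides and it can be moved in the direction $-N$ by shrinking $E$. Variations of one sign suffice for stability, since $\phi$ may be replaced by $|\phi|$.
\end{proof}

The next proposition contains Theorem~\ref{barrier}.

\begin{proposition}\label{region}
If $\Sg\ne K$, then $\Sg\cap K=C$, and $\theta$ can be chosen continuous with
\[
\theta_1<\theta<\theta_1+2\pi .
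\]
The surface $\Sg\cup K$ bounds a compact region $W$. The vector $N$ points into $W$, and $W$ lies on the upper side of $K$.
\end{proposition}

\begin{proof}
Let $T$ be given by Lemma~\ref{stable}, and let $f=|x-o_-|^2-1$. For $\delta>0$ the function $\phi=(f-\delta)^+$ has compact support in $\spt T\setminus C$. Stability, the inequality $|A|^2\ge2$ and \eqref{sph} give
\[
2\int\phi^2\le\int|\nabla\phi|^2=-\int\phi\,\Delta f\le\int\phi\,\big(4\sqrt{1+f}-4\big).
\]
Let $\delta\to0$. As $4\sqrt{1+f}-4<2f$ when $f>0$, we get $f\le0$ on $\spt T$. By Lemma~\ref{slide}, $K\setminus C$ is a component of $\spt T\setminus C$, so it is disjoint from $\Sg$. The Hopf boundary lemma then shows that $\theta$ is never congruent to $\theta_1$ modulo $2\pi$.

Thus $\Sg\cup K$ bounds a compact region $W$. Since $[\Sg]-[K]$ is a cycle, $N$ and the upward normal of $K$ both point into $W$ or both point out of it. Lemma~\ref{slide}, applied to $[\Sg]$, shows that $\Sg\not\subset\ov B_-$. At a point of $\Sg$ farthest from $o_-$, the vector $N$ points toward $o_-$, and hence into $W$.
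\end{proof}

\subsection{Area estimates for disks.}

\begin{theorem}[Meeks--Tinaglia~\cite{mt}]\label{mt}
There is a constant $\mathcal R_0$ such that every point of a $1$-disk lies within extrinsic distance $\mathcal R_0$ of its boundary. For each $\delta>0$ there is a constant $c(\delta)$ such that $|A|\le c(\delta)$ at all points of a $1$-disk whose extrinsic distance to the boundary is at least $\delta$.
\end{theorem}

\begin{proposition}\label{area}
There is a constant $a_0$ such that every $1$-disk $\Sg$ bounded by a circle satisfies, for all $y\in\R^3$ and $\rho>0$,
\[
\Area(\Sg)\le a_0,\qquad\int_\Sg|A|^2\le4a_0,\qquad\Area(\Sg\cap\B(y,\rho))\le(a_0+2\pi)\rho^2 .
\]
\end{proposition}

\begin{proof}
For the first bound we may assume that $\Sg$ is not a cap. By Theorem~\ref{mt}, $W\subset\ov\B(\mathcal R_0+1)$. The divergence theorem for the field $x$, on $\Sg$ and then on $W$, gives
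\[
\Area(\Sg)=-\int_\Sg\langle x,N\rangle-\frac12\int_C\langle x,\eta\rangle\le3|W|+2\pi+\pi .
\]
The geodesic curvature satisfies $\int_C|k_g|\le2\pi$, so the Gauss--Bonnet formula gives
\[
\int|A|^2=4\Area(\Sg)-4\pi+2\int_Ck_g\le4\Area(\Sg).
\]
For the last bound, apply the divergence theorem on $\Sg$ to $Y=(x-y)/\max(|x-y|,\rho)^2$. In $\B(y,\rho)$ we have $\dv_\Sg Y=2\rho^{-2}$ and $2|Y|\le\rho^{-2}+1$. Outside it we have $\dv_\Sg Y=2\langle Y,N\rangle^2\ge2|\langle Y,N\rangle|-1$. As in~\cite{eww}, the boundary term is at most the length of the radial projection of $C$ from $y$, which is at most $2\pi$.
\end{proof}

\section{The uniqueness theorem for disks with small boundary.}

Suppose that Theorem~\ref{main} is false. Then there are $1$-disks $\Sg_n$, none of them a cap, bounded by circles $C_n$ of radii $r_n\to0$. We normalize them as in Section~2 and pass to subsequences freely. The index $n$ is omitted when this causes no confusion. The argument has four steps.
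\begin{enumerate}[1.]
\item In Section~\ref{s1} we show that the $\Sg_n$ converge to at most two spheres through the origin.
\item In Section~\ref{s2} we describe their blow-up limits.
\item In Section~\ref{s3} we follow each sphere down to the scale at which it attaches to the circle, and deduce that there is at most one sphere.
\item In Section~\ref{s4} we show that this is incompatible with Lemma~\ref{four}.
\end{enumerate}

\subsection{The picture on the scale of the mean curvature.}\label{s1}

\begin{lemma}\label{spheres}
Away from the origin, the $\Sg_n$ converge smoothly with multiplicity one to the empty set, to a unit sphere through the origin, or to two unit spheres tangent at the origin. The normals converge to the inward normals of the spheres.
\end{lemma}

\begin{proof}
By Theorem~\ref{mt} and Proposition~\ref{area}, near any point other than the origin $\Sg_n$ consists of a bounded number of graphs, which converge smoothly. The caps $K_n$ shrink to the origin, so these graphs bound $W_n$ and their orientations alternate. If two of them had the same limit, then two oppositely oriented graphs would have the same limit. The mean curvature vector of that limit would point both ways, which is absurd. By analyticity, distinct limit graphs therefore meet in a set of measure zero.

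Consequently $W_n$ converges to a bounded set $W_\infty$ of finite perimeter, and its perimeter measure is the limit of the area measures. The boundary of $W_\infty$ has mean curvature $1$ in the sense of distributions. This remains true across the origin, by the quadratic area bound.

Delgadino and Maggi~\cite{dm} proved that a set of finite volume and perimeter with constant distributional mean curvature is a finite union of equal balls with disjoint interiors. If one of the resulting unit spheres missed the origin, then $\Sg_n$ would contain a closed graph over it, which is impossible. The lemma follows.
\end{proof}

\subsection{Local picture on a small scale.}\label{s2}

Given points $y_n$ and numbers $\lambda_n\to0$, consider the surfaces $(\Sg_n-y_n)/\lambda_n$. Their boundaries converge to a set $\Gamma$, which is empty, a point, a circle or a line.

By Proposition~\ref{area}, the standard compactness theory for surfaces of bounded area and total curvature applies; see~\cite{an,wh}. Its basis is the fact that small total curvature in a ball gives a pointwise curvature bound in a smaller ball, also along a boundary arc of bounded curvature. (Otherwise rescaling, followed by Schwarz reflection, would produce a complete nonflat minimal surface of small total curvature.) The theory gives the following.

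\begin{ddescription}\label{desc}
{\em There is a finite set $X$, containing $\Gamma$ if $\Gamma$ is a point, off which the rescaled surfaces converge smoothly, sheet by sheet and up to the boundary. The limit is a minimal surface $M$, properly immersed in $\R^3\setminus X$ and possibly disconnected. We call $M$ a {\em blow-up limit}.
\begin{enumerate}[1.]
\item $M$ has genus zero, finite total curvature and quadratic area bounds, and its sheets do not cross. If $\Gamma$ is a curve, then $\partial M$ is $\Gamma\setminus X$, covered once.
\item Near infinity and near each point of $X$, $M$ is a finite union of annuli, together with one half-annulus if the curve $\Gamma$ passes there. Each annulus meets the concentric spheres in curves close to a great circle, traversed once because $\Sg_n$ is embedded. The half-annulus joins the two branches of $\Gamma$. In particular $\partial M$, if nonempty, lies in a single component $M_0$.
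\item Call an annulus near infinity a {\em closed end}. By~\cite{sc}, after a rotation it is the graph of
\[
\alpha\log|x'|+\beta+\langle\gamma,x'\rangle|x'|^{-2}+O(|x'|^{-2}).
\]
\item On a component of $M$, a bounded nonnegative subharmonic function that vanishes on the boundary is constant. This follows from the area bounds, using logarithmic cutoffs at $X$ and at infinity.
\end{enumerate}}
\end{ddescription}

\begin{lemma}\label{flat}
Every component of a blow-up limit that has a closed end is flat. Every component without boundary is a plane with finitely many punctures.
\end{lemma}

\begin{proof}
A loop around a closed end is a limit of loops that bound subdisks of the rescaled $\Sg_n$. The rescaled mean curvatures tend to zero. So by \eqref{flux}, $\int\langle Y,\eta\rangle=0$ along the loop for every Killing field $Y$. The vertical translation gives $\alpha=0$, and the rotations about horizontal axes then give $\gamma=0$.

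Let $M'$ be a component with a closed end $\mathcal E$, taken to be horizontal, and put $h=x_3-\beta$. Conformally $\mathcal E$ is a punctured disk. The function $h$ extends harmonically across the puncture and vanishes there to order at least two. The other closed ends do not cross $\mathcal E$, so they are horizontal and $h$ is bounded on them. Suppose that $h\not\equiv0$ on $M'$.

{\em Case 1: $\partial M'$ is empty or $\Gamma$ is a circle.} Then $h$ is bounded on $M'$. Around the puncture of $\mathcal E$ there are at least four sectors on which $h$ has alternating signs. Since $M'$ has genus zero, $h$ has two distinct nodal domains of the same sign, say positive. By item~4 of Description~\ref{desc}, each contains a point of $\partial M'$.

But $\Gamma\cap\{h>0\}$ is connected. At a point of $X$ on this arc, the half-annulus joins the two branches within $\{h>0\}$. So only one positive nodal domain meets $\partial M'$, a contradiction.

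{\em Case 2: $M'=M_0$ and $\Gamma$ is a line.} The approximating surfaces are embedded. Hence the closed ends of $M'$ are ordered by height, and the half-annulus at infinity lies weakly on one side of each of them. After replacing $\mathcal E$ by the lowest or the highest closed end, and reflecting if necessary, all other ends of $M'$ lie on or above $\mathcal E$.

Then $\liminf h\ge0$ at infinity. In particular the affine function $h$ is nonnegative on $\Gamma$. Item~4, applied to the negative part of $h$, gives $h\ge0$ on $M'$. This is impossible, since $h$ changes sign on $\mathcal E$.

This proves the first statement. A component without boundary is unbounded, by item~4 applied to the coordinate functions. So it has a closed end and is flat. By item~2 it extends across $X$ to an unbranched covering of a plane, and so it is a plane.
\end{proof}

\begin{corollary}\label{intrinsic}
There is a constant $c_1$ such that $|A|\le c_1/\min(1,d_n)$ on $\Sg_n$, where $d_n$ is the intrinsic distance to $C_n$.
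\end{corollary}

\begin{proof}
Otherwise, rescale by $|A|$ at a maximum point of $|A|\min(1,d_n)$. The resulting blow-up limit has a nonflat component without boundary, contrary to Lemma~\ref{flat}.
\end{proof}

A flat component with boundary may be branched at points of $X\cap\Gamma$. The small cap restricts how this can happen.

\begin{lemma}\label{spiral}
Suppose that $M_0$ is flat. Then one of the following holds.
\begin{enumerate}[1.]
\item Up to punctures, $M_0$ is a half-plane, a disk, or the exterior of a disk.
\item The normal of $M_0$ is $-e_3$, and the boundary angles of the $\Sg_n$ satisfy $\min\theta\to0$ and $\max\theta\to2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $q\in X\cap\Gamma$ the half-annulus turns through an odd multiple of $\pi$. If this angle is always $\pi$, then the sheet of $M_0$ adjacent to $\Gamma$ projects bijectively onto one side of $\Gamma$ in its plane, and item~1 holds.

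Suppose the angle at some $q$ is at least $3\pi$, and intersect the rescaled $\Sg_n$ with a small sphere about $q$. The intersection contains an embedded spiral, close to a great circle, with at least three half-turns. Its first and third half-turns lie over the same half circle and have the same orientation. Since $\Sg_n\cup K_n$ bounds $W_n$, another part of $\partial W_n$, along which $W_n$ lies on the opposite side, passes between them.

This part is not on the spiral, all of whose half-turns have the same orientation. Every other curve of $\Sg_n$ on the sphere is a closed graph over the great circle, and so lies entirely above or entirely below the spiral. Therefore it is $K_n$ that passes between the first and third half-turns.

The spiral is embedded, so its last half-turn is on the same side of $K_n$ as the third. Hence along the two branches of $\Gamma$ at $q$, the surface $\Sg_n$ approaches $K_n$ from opposite sides. Along one branch $\theta-\theta_1\to0$, and along the other $\theta-\theta_1\to2\pi$. As $\theta_1\to0$, item~2 holds.
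\end{proof}

\subsection{Extending a sheet down to the boundary circle.}\label{s3}

\begin{lemma}\label{attach}
Let $e$ be the inward normal at the origin of a sphere given by Lemma~\ref{spheres}. Then there is a blow-up limit whose component with boundary is flat, has normal $e$, and has a closed end.
\end{lemma}

\begin{proof}
Regard the plane orthogonal to $e$ as horizontal, and fix in it the disk $D$ of radius $1/10$ about the origin. Near $\partial D$, the sheet of $\Sg_n$ converging to the sphere is the graph of a function $u_n$. Its curve over $\partial D$ bounds, on the outer side, a disk of $\Sg_n$ disjoint from $C_n$.

Consider the closed disks $D'\subset D$ such that $u_n$ extends to $D\setminus D'$ with $|\nabla u_n|\le1$ and with graph in $\Sg_n\setminus C_n$. The infimum of their radii tends to zero, by Lemma~\ref{spheres}. It is positive, for otherwise the disk $\Sg_n$ would contain a closed surface. Choose such a disk $D_n'$ whose radius $\lambda_n$ is less than twice the infimum. Form a blow-up limit on the scale $\lambda_n$, centered at a point of the graph within horizontal distance $\lambda_n$ of $D_n'$. The graph converges to a closed end of a component $M'$, which is flat by Lemma~\ref{flat}.

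{\em The normal of $M'$ is $e$.} The field $V=\nabla u_n/\sqrt{1+|\nabla u_n|^2}$ has constant divergence. Let $v=\partial_iu_n$ with $i=1$ or $2$. Then $\partial_iV=\mathsf a\nabla v$ for a positive definite matrix $\mathsf a$, and this field is divergence free. Its flux through any circle around $D_n'$ is zero, since the flux of $V$ does not change when the circle is translated.

It follows that the ranges of $v$ on two such circles cannot be disjoint. Indeed, a regular level set of $v$ between the two ranges would separate the circles and carry nonzero flux. Apply this to the circles of radii $R\lambda_n$ and $\delta$ concentric with $D_n'$, where $R$ is large and $\delta$ is small. On the first, $\nabla u_n$ converges to the slope of $M'$. On the second, $|\nabla u_n|\le2\delta$ for large $n$. Letting $\delta\to0$ proves the assertion.

{\em The component $M'$ has boundary.} If not, it is a horizontal plane with punctures $q_1,\dots,q_m$. Small circles around the punctures correspond to closed curves $\gamma_1,\dots,\gamma_m$ on $\Sg_n$. Together with the curve over $\partial D$, they bound a graph disjoint from $C_n$. As $\Sg_n$ is a disk, one of the $\gamma_j$, say $\gamma_1$, separates this graph from $C_n$.

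For $j\ne1$, every path from $\gamma_j$ to $C_n$ crosses $\gamma_1$. So it has length at least $c\lambda_n$, where $c>0$ does not depend on the size of the small circles. By Corollary~\ref{intrinsic}, the curvature is at most a constant times $1/\lambda_n$ within intrinsic distance $c\lambda_n/2$ of $\gamma_j$. If the circles are small enough, the graph therefore extends across the hole at $q_j$ with small gradient. Thus $u_n$ extends to the complement of a single disk of radius less than $\lambda_n/2$. This contradicts the choice of $\lambda_n$.
\end{proof}

\begin{proposition}\label{one}
The limit in Lemma~\ref{spheres} does not consist of two spheres.
\end{proposition}

\begin{proof}
Suppose it does, and apply Lemma~\ref{attach} to each sphere. If $\Gamma$ is a line, then $M_0$ is not a half-plane, because it has a closed end. So item~2 of Lemma~\ref{spiral} holds, and $e=-e_3$. If $\Gamma$ is a circle, then $M_0$ lies in the plane of that circle, and $e=\pm e_3$. The two spheres have opposite normals at the origin, so these normals are $e_3$ and $-e_3$.

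For the sphere with normal $e_3$, the set $\Gamma$ must be a circle. Thus in the limit $M$ of $\Sg_n/r_n$, the component $M_0$ has normal $e_3$. By Lemma~\ref{spiral} it is the exterior of the unit disk. For the other sphere $\Gamma$ cannot be a circle as well, since $M$ has only one component with boundary. So $\Gamma$ is a line, and Lemma~\ref{spiral} gives
\begin{equation}\label{both}
\min\theta\to0\quad\text{and}\quad\max\theta\to2\pi .
\end{equation}

We now contradict \eqref{both}. The two spheres have density $2$ at the origin. The boundary contributes $O(r_n^2/\rho^2)$ to the monotonicity formula at radii $\rho>r_n$. Hence $M$ has density at most $2$ at infinity. Besides $M_0$, it therefore contains at most one plane. That plane is horizontal, since it does not cross $M_0$.

By Corollary~\ref{intrinsic}, the convergence to $M$ is smooth away from the unit circle. So $\Sg_n$ meets the cylinder $\{|x'|=r/2,\ |x_3|\le r\}$ in at most one closed curve, which is disjoint from $K$. Consequently $\Sg_n$ misses the part of this cylinder above $K$, or it misses the part below $K$.

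For $|\tau|\le1/10$, let $G_\tau$ be the graph over $\{r/2\le|x'|\le r\}$ of the radial function $g(\rho)$ defined by
\[
\frac{-g'}{\sqrt{1+g'^2}}=\rho+\frac{\tau r}{\rho},\qquad g(r)=0 .
\]
It has mean curvature $1$ with downward mean curvature vector, and it leaves $C$ at the angle $\arcsin(r+\tau)$. The graphs rise with $\tau$, their inner boundaries lie on the cylinder, and $G_0\subset K$.

Move $\tau$ from $0$ toward the side on which $\Sg_n$ misses the cylinder. By Proposition~\ref{region}, $G_\tau$ at first neither meets $\Sg_n\setminus C$ nor is tangent to $\Sg_n$ with the same conormal along $C$. It moves inside $W$ if $\tau>0$, and outside $W$ if $\tau<0$. In either case the two surfaces would have the same orientation at a first contact, whether interior or along $C$. The strong maximum principle or the Hopf lemma would then give $G_\tau\subset\Sg_n$, although $\Sg_n$ misses the inner boundary of $G_\tau$. So no contact occurs, and
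\[
\theta\ge\arcsin(r+\tfrac1{10})\ \text{ on } C\qquad\text{or}\qquad\theta\le2\pi+\arcsin(r-\tfrac1{10})\ \text{ on } C.
\]
This contradicts \eqref{both}.
\end{proof}

\subsection{The final step in the proof of Theorem~\ref{main}.}\label{s4}

We now compare $\Sg=\Sg_n$ with the large cap. Let $f=|x-o_+|^2-1$. An {\em outer domain} is a component of $\Sg\cap\{f>0\}$, and an {\em inner domain} is a component of $\Sg\cap\Lambda$. An inner domain $U$ divides the simply connected region $\Lambda$ into two parts. We call the one into which $N$ points the {\em convex side} of $U$, and denote the other by $V(U)$.

\begin{lemma}\label{nodal}
There is at least one outer domain, and one of the following holds.
\begin{enumerate}[(i)]
\item There are two outer domains.
\item There are two inner domains $U_1,U_2$, each on the convex side of the other, with $V(U_1)\cap V(U_2)=\emptyset$.
\end{enumerate}
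\end{lemma}

\begin{proof}
On the interval $(\theta_1,\theta_1+2\pi)$, the function $\sin\theta-r$ has the sign of $\theta_2-\theta$. By Lemma~\ref{four} and Proposition~\ref{region}, there are points $z_1,z_2,z_3,z_4$ in cyclic order on $C$ such that $\theta<\theta_2$ at $z_1,z_3$, and $\theta_2<\theta<\theta_2+\pi$ at $z_2,z_4$. Then $z_1,z_3$ are adjacent to inner domains, and $z_2,z_4$ to outer domains. Since $\Sg$ is a disk, the two outer domains are distinct or the two inner domains $U_1,U_2$ are distinct.

Assume the latter. Near $z_1$ and $z_3$, the wedges of $W$ between $K$ and $\Sg$ lie in $\Lambda$. They are joined in $\Lambda\setminus\Sg$ by a path running just above $K$. So each $U_i$ lies on the convex side of the other. The connected set $V(U_1)$ is then disjoint from $U_2$, and lies on the same side of $U_2$ as $U_1$ does. Hence it is disjoint from $V(U_2)$.
\end{proof}

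Fix $\rho\le1/10$ and let $Z=\{|x'|\le\rho,\ |x_3|\le1/2\}$. On $Z$, let $w$ be the signed vertical height above the lower hemisphere of $\partial B_+$. There $w$ and $f$ have opposite signs, and $|w|$ and $|f|$ are comparable up to universal constants.

\begin{lemma}\label{mp}
Let $U$ be an outer domain, or an inner domain whose convex side contains the top of $Z$. If $U$ meets $Z$, then the maximum of $|w|$ on $\ov U\cap Z$ is attained on $\partial Z$.
\end{lemma}

\begin{proof}
The function $w$ vanishes on the frontier of $U$ in $Z$. At an interior maximum of $|w|$, the surface $\Sg$ touches a vertical translate of the hemisphere. If $U$ is an outer domain, then $\Sg$ lies above the translate, and this forces $N$ to point up. If $U$ is an inner domain, then the vertical segment from the point of contact to the top of $Z$ lies in $\Lambda\setminus U$, so again $N$ points up. By the strong maximum principle and analyticity, $\Sg$ is contained in a sphere. This is contrary to our assumption.
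\end{proof}

\begin{lemma}\label{leave}
For large $n$, no outer domain is contained in $\B(\rho)$. In case (ii), neither $U_1$ nor $U_2$ is contained in $\B(\rho)$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{mp}. Suppose that $U_1\subset\B(\rho)$. The set $\Lambda\setminus\B(\rho)$ is connected and contains the top of $Z$. By Lemma~\ref{mp} it is not on the convex side of $U_1$, so it lies in $V(U_1)$. Then $U_2\subset\B(\rho)$, and in the same way $\Lambda\setminus\B(\rho)\subset V(U_2)$. This contradicts Lemma~\ref{nodal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The spheres $\partial B_+$ converge to the unit sphere $S_0$ centered at $e_3$. By Proposition~\ref{one}, the limit of the $\Sg_n$ is empty or is a single unit sphere $S$ through the origin. It is not empty, by Lemmas~\ref{nodal} and~\ref{leave}.

Suppose first that $S\ne S_0$. Then $S$ meets $S_0$ transversely or only at the origin. So for small $\rho$ and large $n$, each of the sets $\{f>0\}$ and $\{f<0\}$ meets $\Sg\setminus\B(\rho)$ in a connected set, possibly empty. By Lemma~\ref{leave}, neither (i) nor (ii) can hold, a contradiction.

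Hence $S=S_0$. Take $\rho=1/10$. Outside any fixed neighborhood of the origin, $\Sg_n$ is a radial graph over $\partial B_+$ for large $n$. There $p\to1$ and $\nabla f\to0$, and \eqref{sph} becomes
\begin{equation}\label{lin}
\Delta f-\frac{\langle\nabla f,\nabla f\rangle}{1+p}+\frac{4}{1+p}\,f=0 .
\end{equation}
We view this as a linear equation for $f$ whose coefficients converge to those of $\Delta+2$ on $S_0$. If an inner domain meets $\Sg\setminus\B(\rho/2)$, then the radial segment from there to $o_+$ shows that its convex side contains $o_+$, and hence the top of $Z$.

We claim that there are three distinct domains to which Lemma~\ref{mp} applies. In case (ii), take $U_1$, $U_2$ and an outer domain. In case (i), both outer domains meet the connected set $\Sg\setminus\B(\rho)$, so $f$ vanishes somewhere on that set. By the strong maximum principle for \eqref{lin}, $f$ is negative at nearby points. This gives an inner domain that serves as the third.

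For each of the three domains $U$, consider the function $|f|\,1_U/\sup_U|f|$. Away from the origin it is a nonnegative subsolution of \eqref{lin}, bounded by $1$. By Lemma~\ref{mp}, it exceeds a fixed positive constant at some point outside the interior of $Z$. By the Caccioppoli inequality, a subsequence converges locally in $L^2$, and weakly in $W^{1,2}$, on $S_0\setminus\{0\}$. The local maximum estimate for subsolutions shows that the limit is not zero.

We obtain three nonzero bounded functions $\phi_1,\phi_2,\phi_3\ge0$ on $S_0\setminus\{0\}$. They satisfy $\Delta\phi_i+2\phi_i\ge0$, and $\phi_i\phi_j=0$ for $i\ne j$. A logarithmic cutoff at the origin gives $\phi_i\in W^{1,2}(S_0)$ and
\[
\int_{S_0}|\nabla\phi_i|^2\le2\int_{S_0}\phi_i^2 .
\]
Choose $t>0$ so that $\phi=\phi_1-t\phi_2$ has mean zero. Then $\int|\nabla\phi|^2\le2\int\phi^2$. The first nonzero eigenvalue of the unit sphere is $2$, so $\phi$ is the restriction of a nonzero affine function. But $\phi$ vanishes on $\{\phi_3>0\}$, which has positive measure. This contradiction proves the theorem.
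\end{proof}

\begin{proof}[Proof of Corollary~\ref{large}]
By Proposition~\ref{area} and scaling, an $H$-disk $\Sg$ bounded by a circle satisfies $H^2\Area(\Sg)\le a_0$. Let $a=a_0/\varepsilon^2$. If $\Area(\Sg)\ge ar^2$, then $Hr\le\varepsilon$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
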